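\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Uniqueness with a superlinear gradient term]{Uniqueness for elliptic equations with a superlinear gradient term and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a comparison principle for $-\Div[A(x)\nabla u]+a_0u+H(x,\nabla u)=\mu$. The matrix $A$ is only bounded and measurable, $H$ is convex and behaves like $|\nabla u|^q$ with $1<q<2$, and $\mu$ is a Radon measure. We show that a supersolution lying above one strict subsolution lies above every subsolution. In particular, a nonnegative measure admits at most one solution bounded from below, and the problem is well posed for nonnegative $L^1$--data. This holds with no further assumption in the periodic setting. It holds for the Dirichlet problem in any bounded open set if the datum is in $L^m$, $m>\frac N2$, near the boundary. For $q\ge\frac N{N-1}$, earlier uniqueness results required data in $L^{N(q-1)/q}$. The main step shows that the solution of the adjoint equation, although it may be too rough to serve as a test function, is comparable to a function that can.
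\end{abstract}

\maketitle

\section{Introduction}

We study equations whose model is
\begin{equation}\label{model}
-\Div[A(x)\nabla u]+a_0u+|\nabla u|^q=\mu\qquad\text{in }\Omega,
\end{equation}
with Dirichlet or periodic conditions, where
\begin{enumerate}
\item[H1.] $A$ is symmetric, bounded, measurable and uniformly elliptic;
\item[H2.] $1<q<2$ and $a_0\ge0$;
\item[H3.] $\mu$ is an $L^1$--function or a bounded Radon measure.
\end{enumerate}
Replacing $u$ by $-u$ moves the gradient term to the right hand side. For $a_0=0$ this gives the equation of Latorre, Magliocca and Segura de Le\'on \cite{LMS} with $g$ constant. Our aim is to decide when the datum determines the solution, without asking it to have more summability than existence requires.

\subsection{Background}

Existence is well understood. Grenon, Murat and Porretta \cite{GMP} solved the Dirichlet problem for data in $L^m(\Omega)$, with $m\ge\frac{N(q-1)}q$ and $m>1$, under a smallness condition if $a_0=0$. Their estimates hold for the solutions having a suitable power in $H_0^1(\Omega)$. It is shown in \cite{LMS} how a decaying factor $g(u)$ in front of the gradient term lowers this threshold. Capacitary criteria for measures go back to \cite{HMV}. If $\mu\ge0$ in \eqref{model}, the gradient term has a good sign, and the method of \cite{BG} gives a nonnegative solution for every $L^1$--datum.

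Much less is known about uniqueness.
\begin{enumerate}
\item[U1.] If $q<\frac N{N-1}$, the linearized equation has a drift in $L^r$ for some $r>N$. Uniqueness for $L^1$ or measure data then follows from the linear theory (see \cite{BP,NV}).
\item[U2.] If $q\ge\frac N{N-1}$, Barles and Porretta \cite{BP} proved uniqueness for data in $L^m(\Omega)$, with $m\ge\frac{N(q-1)}q$ and $m>1$, in the regularity class of \cite{GMP}. Leonori and Porretta \cite{LP} weakened their convexity assumption.
\item[U3.] If $q>\frac N{N-1}$, uniqueness fails among all solutions, even for $\mu=0$ (see Example \ref{ex}).
\end{enumerate}
The papers \cite{BP,LP} are the closest to ours. To our knowledge, for $q>\frac N{N-1}$ uniqueness was open for general data below the exponent $\frac{N(q-1)}q$. This includes the case where $A$ is the identity, $\mu$ is a nonnegative $L^1$--function with compact support, and only nonnegative solutions are considered.

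\subsection{Our results}

We prove that neither summability of the datum nor further regularity of the solution is needed. A one--sided bound suffices: \emph{a supersolution lying above some strict subsolution lies above every subsolution} (Theorem \ref{comp}). There are three consequences, valid for all $1<q<2$.
\begin{enumerate}
\item A nonnegative measure has at most one solution bounded from below, and it is the largest solution (Theorem \ref{uniq}).
\item For nonnegative $L^1$--data this solution exists and depends continuously on the datum (Theorem \ref{well}).
\item With the gradient term on the right hand side and any signed measure, at most one solution lies below a strict supersolution (Corollary \ref{source}).
\end{enumerate}
In the periodic setting there is no other assumption. In the Dirichlet setting the open set is arbitrary and so is the datum on compact subsets, but we need some control near $\partial\Omega$. We do not settle the case of data that are merely integrable up to the boundary (see Remark \ref{bdry}).

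We test the equation with a solution $\varrho$ of the adjoint linearized problem, as in \cite{E} and in the weak theory of mean field games \cite{P}. Let $b$ be the drift and $p=\frac q{q-1}>2$. Convexity gives $\int\varrho|b|^p<\infty$, and to use $\varrho$ as a test function one would like $\varrho^{1/p}\in W^{1,p}$. For $p=2$ this is the estimate of Bogachev and R\"ockner \cite{BR}; the question for other $p$ is recorded in \cite{BPS}. With measurable coefficients and $p>2$ it is false even for $b=0$, by Meyers' example \cite{Me}. Our main tool is a substitute: locally, \emph{$(1+\varrho)^{1/p}$ is comparable to a function in $W^{1,p}$} (Theorem \ref{sob}). Its proof rests on the mean value sets of Caffarelli and of Blank and Hao \cite{BH}, and on a two--sided potential estimate in the spirit of \cite{KM}.

\subsection{Plan of the paper}

Section 2 contains the assumptions, the statements and the known results that we use. Section 3 is devoted to the estimates on the adjoint problem. Comparison, uniqueness and convergence are proved in Section 4. Section 5 discusses the hypotheses.

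\section{Assumptions and statement of results}

\subsection{Notation}

Throughout, $N\ge3$, $1<q<2$ and $p=\frac q{q-1}$. We write $T_n(t)=\max\{-n,\min\{t,n\}\}$ and
\[
S_n(t)=\min\Big\{\frac{(t-n)^+}{n},1\Big\},\qquad P_n(t)=\int_0^t(1-S_n(\tau))\,d\tau .
\]
The function $P_n$ is concave, $P_n(t)=t$ for $t\le n$, and $P_n\le 2n$. Moreover,
\begin{equation}\label{Pn}
0\le P_n(t)-tP_n'(t)\le t\,\chi_{\{t>n\}} .
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Assumptions}

We treat two settings at once.
\begin{enumerate}
\item[(D)] $\Omega\subset\R^N$ is a bounded open set, $X=H_0^1(\Omega)$ and $a_0\ge0$.
\item[(P)] $\Omega=\R^N/\mathbb Z^N$, $X=H^1(\Omega)$ and $a_0>0$.
\end{enumerate}
The matrix $A(x)$ is measurable and symmetric, with $\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2$ and $\lambda>0$. We set
\[
Lz=-\Div[A\nabla z]+a_0z,\qquad a(z,\zeta)=\int_\Omega \big(A\nabla z\cdot\nabla\zeta+a_0z\zeta\big),
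\]
so that $a$ is coercive on $X$. The function $H(x,\xi)$ is measurable in $x$ and convex in $\xi$, and
\begin{equation}\label{H}
\gamma_0|\xi|^q\le H(x,\xi)\le\gamma|\xi|^q\qquad\text{with }\gamma_0>0 .
\end{equation}
Given a bounded Radon measure $\mu$, we consider
\begin{equation}\label{pb}
Lu+H(x,\nabla u)=\mu\qquad\text{in }\Omega,
\end{equation}
with $u=0$ on $\partial\Omega$ in case (D).

\subsection{Notion of solution}

For a bounded Radon measure $\nu$, let $z=\cG\nu$ be Stampacchia's duality solution of $Lz=\nu$. The map $\cG$ is linear and order preserving. It is compact from measures into $W^{1,1}(\Omega)$, and $z$ is the renormalized solution of the same problem \cite{St,BM,DMOP}. We will use two properties of $z$. Here $\nu_0$ is the part of $\nu$ that does not charge sets of zero capacity.
\begin{enumerate}
\item[R1.] $T_n(z)\in X$ for all $n$. If $S$ is Lipschitz with compact support and $\phi\in X\cap L^\infty(\Omega)$, then
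\[
\int_\Omega S'(z)\phi\,A\nabla z\cdot\nabla z+\int_\Omega S(z)\big(A\nabla z\cdot\nabla\phi+a_0z\phi\big)=\int_\Omega S(z)\phi\,d\nu_0 .
\]
\item[R2.] If $\nu^+\in L^1(\Omega)$, then $\frac1l\int_{\{l<z<2l\}}|\nabla z|^2\to0$ as $l\to\infty$.
\end{enumerate}
The references deal with case (D), and their proofs carry over to case (P). Note that if $\ell\in L^1(\Omega)$ and $\nu\le\ell$, then $\nu_0\le\ell$. The same holds for the reverse inequality.

\begin{Definition}
Let $\cP$ be the space of functions $z=\cG\nu$ such that $|\nabla z|\in L^q(\Omega)$. For such $z$, let $\cF[z]$ be the measure $\nu+H(x,\nabla z)$. A \emph{solution} to \eqref{pb} is a function $u\in\cP$ with $\cF[u]=\mu$. A \emph{strict subsolution} is a function $\psi\in\cP$ with $\cF[\psi]+\e|\nabla\psi|^q\le\mu$ for some $\e>0$.
\end{Definition}

By \eqref{H}, solutions are exactly the renormalized solutions in the sense used in \cite{LMS}.

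\subsection{Main results}

\begin{Theorem}[Comparison]\label{comp}
Let $u,v,\psi\in\cP$ and $\e>0$ satisfy
\[
\cF[u]\le\cF[v],\qquad \cF[\psi]+\e|\nabla\psi|^q\le\cF[v],
\]
and let $v-\psi$ be bounded from below. In case {\rm(D)}, assume also that $u-v$ is bounded from above outside a compact subset of $\Omega$. Then $u\le v$ a.e. in $\Omega$.
\end{Theorem}

We call $\mu$ \emph{admissible} if we are in case (P), or if we are in case (D) and, outside a compact subset of $\Omega$, the measure $\mu^+$ is an $L^m$--function with $m>\frac N2$.

\begin{Theorem}[Uniqueness]\label{uniq}
Let $\mu$ be an admissible measure. Assume that $\mu\ge0$ or, more generally, that \eqref{pb} has a bounded strict subsolution. Then \eqref{pb} has at most one solution bounded from below, and such a solution lies above all other solutions.
\end{Theorem}

\begin{Theorem}[Well--posedness for $L^1$--data]\label{well}
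Let $f\in L^1(\Omega)$ be nonnegative and admissible. Then \eqref{pb} with $\mu=f$ has exactly one solution $u$ bounded from below, and $u\ge0$. If $0\le f_j\to f$ in $L^1(\Omega)$ and $u_j\ge0$ is any solution with datum $f_j$, then $u_j\to u$ in $W^{1,q}(\Omega)$.
\end{Theorem}

\begin{Corollary}[Gradient term as a source]\label{source}
Let $\mu$ be any bounded Radon measure. Consider the solutions $u\in\cP$ of $Lu=H(x,\nabla u)+\mu$ such that $u-\psi$ is bounded from above for some $\psi\in\cP$ satisfying, for some $\e>0$,
\[
L\psi\ge H(x,\nabla\psi)+\e|\nabla\psi|^q+\mu .
\]
In case {\rm(P)} there is at most one such solution. In case {\rm(D)} at most one of them is bounded near $\partial\Omega$.
\end{Corollary}

\subsection{Connection among parameters}

This subsection is informal and is not used later. If $u$ and $v$ solve \eqref{model}, then $w=u-v$ satisfies $Lw+b\cdot\nabla w\le0$, where $b=q|\nabla v|^{q-2}\nabla v$. The linear theory asks for $|b|\in L^N$, that is, $|\nabla v|\in L^{N(q-1)}$. This is the origin of the threshold $\frac{N(q-1)}q$. With measure data we only know that $|b|\in L^p$.

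Let $\varrho\ge0$ solve $L\varrho-\Div(\varrho b)=1$. Testing with $\varrho$ gives $\int w^+\le0$, provided that
\[
\frac1n\int_{\{n<w<2n\}}\varrho|\nabla w|^2\to0 .
\]
The coercivity of $H$ gives this condition with $\varphi^p$ in place of $\varrho$, whenever $\varphi\in W^{1,p}$ and $\int\varphi^p|b|^p<\infty$. The lower bound on $v$ gives $\int\varrho|b|^p<\infty$, with the same exponent. So it is enough to find $\varphi\in W^{1,p}$ with $\varphi^p$ comparable to $1+\varrho$.

\subsection{Our starting point}

We use the following known results. In K1 and K2 the matrix $A$ is defined on all of $\R^N$, and the constants depend only on $N$, $\lambda$ and $\Lambda$.
\begin{enumerate}
\item[K1.] \cite{LSW} The operator $-\Div[A\nabla\,\cdot\,]$ has a symmetric fundamental solution $\Gamma$, with $0<\Gamma(x,y)\le C|x-y|^{2-N}$.
\item[K2.] \cite{BH} There is an integer $J\ge1$ with the following property. For every $x\in\R^N$ and $j\in\mathbb Z$ there is a measurable set $D_j(x)$ such that
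\[
B_{2^{j-J}}(x)\subset D_j(x)\subset B_{2^{j+J}}(x),
\]
and $z(x)=\fint_{D_j(x)}z$ whenever $\Div[A\nabla z]=0$ weakly near $\overline{B}_{2^{j+J}}(x)$.
\item[K3.] \cite{CR,S} Let $\mathcal M$ be the uncentered maximal operator and let $\mathcal R$ be the maximal truncated singular integral with kernel $y|y|^{-N-1}$. Both are bounded on $L^r(\R^N)$ for $1<r<\infty$. If $1<s<p$, $0\le F\in L^p(\R^N)$ and $h=(\mathcal MF^s)^{1/s}$, then $\fint_Bh\le C\essinf_Bh$ for every ball $B$.
\end{enumerate}

\section{A priori estimates}

\subsection{The adjoint problem}

We approximate the adjoint equation by obstacle problems, which leave the drift unchanged.

\begin{Proposition}\label{adj}
Let $b\in L^p(\Omega;\R^N)$. There are functions $\varrho_k\in X$, $k\in\mathbb N$, nondecreasing in $k$, with $0\le\varrho_k\le k$, such that
\begin{equation}\label{sigma}
\langle\sigma_k,\zeta\rangle:=\int_\Omega\zeta-a(\varrho_k,\zeta)-\int_\Omega\varrho_k\,b\cdot\nabla\zeta
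\end{equation}
is a nonnegative functional on $X$. If $\|\sigma_k\|=\sup\{\langle\sigma_k,\zeta\rangle:\zeta\in X,\ |\zeta|\le1\}$, then
\begin{equation}\label{entropy}
\int_\Omega\varrho_k+\log(1+k)\,\|\sigma_k\|\le C\Big(1+\int_\Omega\varrho_k|b|^p\Big),
\end{equation}
with $C$ independent of $k$.
\end{Proposition}

\begin{proof}
Given $z\in L^2(\Omega)$, let $y\in X$, $y\le k$, be the unique solution of
\[
a(y,\zeta-y)\ge\int_\Omega(\zeta-y)-\int_\Omega T_k(z^+)\,b\cdot\nabla(\zeta-y)\qquad\text{for all }\zeta\in X,\ \zeta\le k .
\]
The map $z\mapsto y$ is continuous on $L^2(\Omega)$ and its range is bounded in $X$. By Schauder's theorem it has a fixed point $\varrho_k$. The choice $\zeta=\varrho_k^+$ shows that $\varrho_k\ge0$. The choices $\zeta=\varrho_k\pm t\eta$ give
\begin{equation}\label{compl}
\langle\sigma_k,\eta\rangle\ge0\ \text{ if }0\le\eta\in X,\quad\text{with equality if also }\eta\le C(k-\varrho_k)\text{ for some }C.
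\end{equation}

For the monotonicity we use the device of \cite{BGM}. Let $k<k'$, $d=\varrho_k-\varrho_{k'}$ and $\eta=T_t(d^+)$. Since $\eta\le k'-\varrho_{k'}$, we have $\langle\sigma_{k'},\eta\rangle=0\le\langle\sigma_k,\eta\rangle$. Hence
\[
a(\eta,\eta)\le a(d,\eta)\le-\int_\Omega d\,b\cdot\nabla\eta\le t\,\|b\|_{L^2(\{0<d<t\})}\|\nabla\eta\|_{L^2(\Omega)} .
\]
Thus $\eta/t\to0$ in $L^2(\Omega)$ as $t\to0$, which means that $d\le0$.

Now put $\zeta_k=\log(1+\varrho_k)/\log(1+k)$. If $\eta\in X$ and $|\eta|\le1$, then $(\eta-\zeta_k)^+\le1-\zeta_k\le C_k(k-\varrho_k)$. By \eqref{compl}, $\langle\sigma_k,\eta\rangle\le\langle\sigma_k,\zeta_k\rangle$. Taking $\zeta=\log(1+\varrho_k)$ in \eqref{sigma} and using Young's inequality, we get for every $t>0$
\begin{align*}
\log(1+k)\|\sigma_k\|+\frac\lambda2\int_\Omega\frac{|\nabla\varrho_k|^2}{1+\varrho_k}
&\le\int_\Omega\log(1+\varrho_k)+C\int_\Omega\varrho_k|b|^2\\
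&\le t\int_\Omega\varrho_k+C_t\Big(1+\int_\Omega\varrho_k|b|^p\Big).
\end{align*}
Moreover,
\[
\int_\Omega\varrho_k\le C+C\int_\Omega\frac{|\nabla\varrho_k|^2}{1+\varrho_k}.
\]
In case (D) this is Poincar\'e's inequality for $\sqrt{1+\varrho_k}-1$. In case (P) it follows by taking $\zeta=1$ in \eqref{sigma}. Choosing $t$ small gives \eqref{entropy}.
\end{proof}

Let $v$ and $\psi$ be as in Theorem \ref{comp}. From now on, $b(x)$ is a measurable selection of the subdifferential of $H(x,\cdot)$ at $\nabla v(x)$. By \eqref{H},
\begin{equation}\label{b}
b\cdot\nabla v-H(x,\nabla v)=\sup_\xi\big[b\cdot\xi-H(x,\xi)\big]\ge c|b|^p,\qquad b\cdot\nabla v\ge H(x,\nabla v).
\end{equation}
It follows that $c|\nabla v|^q\le|b|^p\le C|\nabla v|^q$. In particular, $|b|\in L^p(\Omega)$.

\begin{Proposition}\label{cost}
For this drift, $\varrho=\lim_k\varrho_k$ satisfies $\int_\Omega\varrho\,(1+|b|^p)<\infty$, and $\|\sigma_k\|\to0$.
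\end{Proposition}

\begin{proof}
Let $z=v-\psi\ge-C_0$, with $C_0\ge0$. Then $z\in\cP$ and
\[
Lz\ge\ell:=H(x,\nabla\psi)+\e|\nabla\psi|^q-H(x,\nabla v).
\]
The quantity $\mathcal B=H(x,\nabla\psi)-H(x,\nabla v)+b\cdot\nabla z$ is nonnegative by convexity. By \eqref{b} and Young's inequality, it also satisfies $\mathcal B\ge c|b|^p-C|\nabla\psi|^q$. For small $\theta>0$ we deduce
\[
\ell+b\cdot\nabla z\ge\theta\mathcal B+\e|\nabla\psi|^q\ge\theta c|b|^p .
\]
Apply R1 with $\phi=\varrho_k$ and $S=P_n'$ on $[-C_0,\infty)$. Using $P_n''\le0$ and \eqref{Pn}, we obtain
\[
\theta c\int_\Omega P_n'(z)\varrho_k|b|^p\le a(\varrho_k,P_n(z))+\int_\Omega\varrho_k\,b\cdot\nabla P_n(z)=\int_\Omega P_n(z)-\langle\sigma_k,P_n(z)\rangle .
\]
Letting $n\to\infty$ yields $\theta c\int_\Omega\varrho_k|b|^p\le\|z\|_{L^1(\Omega)}+C_0\|\sigma_k\|$. By \eqref{entropy}, the last term is absorbed for large $k$. So $\int_\Omega\varrho_k|b|^p$ is bounded, and \eqref{entropy} gives the remaining claims.
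\end{proof}

\subsection{Averages of the adjoint density}

The rest of this section proves the following local result.

\begin{Theorem}\label{sob}
Let $p>2$, and let $\beta\ge1$ be measurable on a ball $B_{2R}\subset\R^N$. Let $M_k\in H^1(B_{2R})\cap L^\infty(B_{2R})$ satisfy $1\le M_k\uparrow M$ and $\int_{B_{2R}}M\beta^p<\infty$. Assume that, for some $C_1$ and some $\e_k\to0$,
\begin{equation}\label{FP}
\Big|\int A\nabla M_k\cdot\nabla\zeta\Big|\le\int M_k\big(\beta|\nabla\zeta|+C_1|\zeta|\big)+\e_k\|\zeta\|_\infty
\end{equation}
for all $\zeta\in H_0^1(B_{2R})\cap L^\infty(B_{2R})$. Then there is $\varphi\in W^{1,p}(B_R)$ such that $cM^{1/p}\le\varphi\le CM^{1/p}$ a.e. in $B_R$.
\end{Theorem}

Until the end of the section, constants may depend on $N$, $p$, $\lambda$, $\Lambda$, $C_1$, $R$ and $\|M\|_{L^1}$. They do not depend on the point or on the scale. Extend $A$ by $\lambda I$ outside $B_{2R}$, and set
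\[
\kappa=\frac N{N-2},\qquad s=2+\frac{p-2}\kappa\in(2,p),\qquad F=\beta M^{1/p}\chi_{B_{2R}},\qquad h=(\mathcal MF^s)^{1/s}.
\]
Since $s<p$, we have $h\in L^p(\R^N)$. Also $h\ge1$ in $B_{2R}$.

Put $J'=2J+1$ and fix $j_0\in\mathbb Z$ with $2^{j_0+J'+J}<R$. For $x\in B_R$ and $j\le j_0+J'$, define
\[
V_j=\Big(\fint_{D_j(x)}M\Big)^{1/p},\qquad \overline M_j=\fint_{B_{2^j}(x)}M,\qquad\delta_j=2^j\essinf_{B_{2^j}(x)}h,\qquad\Sigma_j=\sum_{i\le j}\delta_i .
\]
Then $2^j\le\delta_j\le2\delta_{j-1}$. Hence, for a.e. $x$,
\begin{equation}\label{Sig}
\Sigma_{j-1}\le\Sigma_j\le2\Sigma_{j-1},\qquad 2^j\le\Sigma_j\le2^{j+1}h(x).
\end{equation}

\begin{Lemma}\label{one}
For $x\in B_R$ and $j\le j_0$,
\begin{equation}\label{step}
|V_j^p-V_{j-1}^p|\le C\delta_j\,(V_{j+J'}+\delta_j)^{p-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $r=2^{j+J}$. All balls in this proof are centered at $x$. Put
\[
W=V_{j+J'}+\delta_j,\qquad E=r^2\fint_{B_r}M\beta^2 .
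\]
Since $B_{2r}\subset D_{j+J'}(x)$, we have $\fint_{B_{2r}}M\le CW^p$. By the definition of $h$, we have $r^s\fint_{B_{2r}}F^s\le C\delta_j^s$.

\emph{Step 1: $E\le C\delta_j^2W^{p-2}$.} Let $t=s/p<1$. Let $\eta\in C_c^\infty(B_{2r})$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le C/r$. Take $\zeta=\eta^2M_k^{t-1}\le1$ in \eqref{FP}. Since $t\ne1$ and $\beta\ge1$, Young's inequality gives
\[
\int\eta^2M_k^{t-2}|\nabla M_k|^2\le C\int M_k^t\big(\eta^2\beta^2+|\nabla\eta|^2\big)+C\e_k .
\]
Apply Sobolev's inequality to $\eta M_k^{t/2}$ and let $k\to\infty$. As $r^2\beta^2\le1+r^s\beta^s$, we find
\[
\Big(\fint_{B_r}M^{t\kappa}\Big)^{1/\kappa}\le C\fint_{B_{2r}}\big(M^t+r^sF^s\big)\le CW^s .
\]
Now $M\beta^2=F^2M^{(p-2)/p}$ and $p-2=\kappa(s-2)$. So H\"older's inequality yields
\[
E\le r^2\Big(\fint_{B_r}F^s\Big)^{2/s}\Big(\fint_{B_r}M^{t\kappa}\Big)^{(s-2)/s}\le C\delta_j^2W^{p-2}.
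\]

\emph{Step 2.} Let
\[
\Phi=\frac{\chi_{D_{j}(x)}}{|D_{j}(x)|}-\frac{\chi_{D_{j-1}(x)}}{|D_{j-1}(x)|},\qquad\zeta(y)=\int\Gamma(y,y')\Phi(y')\,dy' .
\]
Then $-\Div[A\nabla\zeta]=\Phi$ and $|\Phi|\le Cr^{-N}\chi_{B_r}$. By K1, $|\zeta|\le Cr^{2-N}$. By K2 applied to $\Gamma(y,\cdot)$, the function $\zeta$ vanishes outside $\overline B_r$. Thus $\zeta$ and $\zeta^2$ may be used in \eqref{FP}.

Set $Y_k=\int M_k|\nabla\zeta|^2$, and observe that
\[
\int M_k\beta|\nabla\zeta|\le C(r^{N-2}E\,Y_k)^{1/2},\qquad\int M_k|\zeta|\le CE .
\]
Test the equation for $\zeta$ with $M_k\zeta$, and use \eqref{FP} for $\zeta^2$:
\begin{align*}
\lambda Y_k&\le\int M_k\zeta\Phi-\frac12\int A\nabla M_k\cdot\nabla\zeta^2\\
&\le Cr^{2-N}\big[W^p+(r^{N-2}E\,Y_k)^{1/2}+E\big]+C\e_kr^{4-2N}.
\end{align*}
Since $E\le CW^p$ by Step 1, this gives $\limsup_kY_k\le Cr^{2-N}W^p$.

Finally, $\int M_k\Phi=\int A\nabla M_k\cdot\nabla\zeta$. Applying \eqref{FP} once more and letting $k\to\infty$,
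\[
|V_j^p-V_{j-1}^p|=\Big|\int M\Phi\Big|\le C(EW^p)^{1/2}+CE\le C\delta_jW^{p-1}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{pot}
Let $j_1=j_0-J$. For a.e. $x\in B_R$ and all $j\le j_1$,
\begin{equation}\label{two}
M(x)^{1/p}\le C\big(\overline M_j^{\,1/p}+\Sigma_j\big),\qquad \overline M_j^{\,1/p}\le C\big(M(x)^{1/p}+\Sigma_j\big).
\end{equation}
\end{Lemma}

\begin{proof}
We first remove the larger scale from \eqref{step}. By Young's inequality,
\begin{equation}\label{young}
V_i\le V_{i-1}+2^{-J'-2}V_{i+J'}+C\delta_i\qquad\text{for }i\le j_0 .
\end{equation}
Fix $j\le j_0$ and let $Z=\max\{2^{j-i}V_i:\ j\le i\le j_0+J'\}$. There are two ranges of $i>j$.
\begin{itemize}
\item If $j<i\le j_0$, then \eqref{young} and $\delta_i\le2^{i-j}\delta_j$ give $2^{j-i}V_i\le\frac34Z+C\delta_j$.
\item If $i>j_0$, then $V_i\le C$, so that $2^{j-i}V_i\le C2^j\le C\delta_j$.
\end{itemize}
Therefore $Z\le V_j+C\delta_j$. In particular $V_{j+J'}\le C(V_j+\delta_j)$, and \eqref{step} becomes
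\[
|V_j^p-V_{j-1}^p|\le C\delta_j(V_j+\delta_j)^{p-1}.
\]
This implies $|V_j-V_{j-1}|\le C\delta_j$. Indeed, if $V_j\ge\delta_j$ we use $|V_j^p-V_{j-1}^p|\ge V_j^{p-1}|V_j-V_{j-1}|$. Otherwise both $V_j$ and $V_{j-1}$ are at most $C\delta_j$.

At a Lebesgue point of $M$ we have $V_j\to M(x)^{1/p}$ as $j\to-\infty$. Summing over the scales,
\[
|M(x)^{1/p}-V_j|\le C\Sigma_j\qquad\text{for }j\le j_0 .
\]
Since $cV_{j-J}^p\le\overline M_j\le CV_{j+J}^p$, the claim follows from \eqref{Sig}.
\end{proof}

\subsection{A comparable Sobolev function}

At each point we will select the scale where $\Sigma_j$ reaches $M^{1/p}$. The selection is made through a minimum, so that it produces a Sobolev function.

\begin{proof}[Proof of Theorem \ref{sob}]
Fix a radial $\vartheta\in C_c^\infty(B_1(0))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $B_{1/2}(0)$. For $x\in B_R$ and $j\le j_1$, set
\[
I_j(x)=\int\frac{\vartheta(2^{-j}y)}{|y|^{N-1}}\,h(x-y)\,dy,\qquad Q_j(x)=2^{-jN}\int\vartheta(2^{-j}y)M(x-y)\,dy .
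\]
Splitting into dyadic annuli and using K3, we get $c\Sigma_j\le I_j\le C\Sigma_j$. The gradient of the kernel of $I_j$ is $(1-N)y|y|^{-N-1}$ for $|y|<2^{j-1}$. It is $O(2^{-jN})$ on the rest of $B_{2^j}(0)$. Hence $I_j\in W^{1,p}(B_R)$ and, by K3 and \eqref{Sig},
\begin{equation}\label{gradI}
|\nabla I_j|+2^{-j}I_j\le C(\mathcal Rh+h)\qquad\text{a.e. in }B_R .
\end{equation}
The function $Q_j$ is smooth, with
\begin{equation}\label{Q}
c\overline M_{j-1}\le Q_j\le C\overline M_j,\qquad|\nabla Q_j|\le C2^{-j}\overline M_j .
\end{equation}
Since $I_j\ge c2^j$, the following functions belong to $W^{1,p}(B_R)$ for $n\ge|j_1|$:
\[
\Psi_j=I_j+Q_jI_j^{1-p},\qquad\varphi_n=\min_{-n\le j\le j_1}\Psi_j .
\]
They decrease to $\varphi=\inf_{j\le j_1}\Psi_j$ as $n\to\infty$. Fix a point $x$ where \eqref{Sig} and \eqref{two} hold and $h(x)<\infty$. Put $\omega=M(x)^{1/p}\ge1$.

\emph{Lower bound.} We have $\Psi_j\ge\max\{I_j,Q_j^{1/p}\}$. By \eqref{Q} and the first inequality in \eqref{two} at level $j-1$,
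\begin{equation}\label{low}
\omega^p\le C(Q_j+I_j^p).
\end{equation}
Thus $\varphi(x)\ge c\omega$.

\emph{Upper bound.} Let $j^*$ be the largest $j\le j_1$ with $\Sigma_j\le\omega$; it exists by \eqref{Sig}. If $j^*<j_1$, then $\Sigma_{j^*}\ge\omega/2$, and $Q_{j^*}\le C\omega^p$ by \eqref{two}. If $j^*=j_1$, then $Q_{j^*}\le C$ and $I_{j^*}\ge c$. In both cases $\varphi(x)\le\Psi_{j^*}(x)\le C\omega$.

\emph{Gradient bound.} Let $j$ attain the minimum in $\varphi_n(x)$. We claim that $\omega\le CI_j$. If $j>j^*$, this holds because $\Sigma_j>\omega$. If $j\le j^*$, then $j^*$ competes in the minimum, so that $\Psi_j\le\Psi_{j^*}\le C\omega$. This gives $Q_j\le C\omega I_j^{p-1}$, and the claim follows from \eqref{low}.

By the claim and \eqref{two}, $\overline M_j\le CI_j^p$. Then \eqref{gradI} and \eqref{Q} yield
\[
|\nabla\Psi_j|\le\big(1+(p-1)Q_jI_j^{-p}\big)|\nabla I_j|+|\nabla Q_j|I_j^{1-p}\le C(\mathcal Rh+h).
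\]
As $\nabla\varphi_n=\nabla\Psi_j$ a.e. on $\{\varphi_n=\Psi_j\}$, the sequence $\varphi_n$ is bounded in $W^{1,p}(B_R)$. Therefore $\varphi\in W^{1,p}(B_R)$.
\end{proof}

\section{Comparison and convergence results}

\subsection{The comparison principle}

Let $u$, $v$ and $\psi$ be as in Theorem \ref{comp}. Let $b$, $\varrho_k$ and $\varrho$ be as in Proposition \ref{cost}. The function $w=u-v\in\cP$ satisfies
\[
Lw\le\ell:=H(x,\nabla v)-H(x,\nabla u)\in L^1(\Omega).
\]
By convexity, and by \eqref{H} together with $|\nabla v|^q\le C|b|^p$, we have
\begin{equation}\label{ell}
\ell\le-b\cdot\nabla w\qquad\text{and}\qquad\ell\le C|b|^p-c|\nabla w|^q .
\end{equation}

\begin{Proposition}\label{flux}
As $n\to\infty$,
\[
\frac1n\int_{\{n<w<2n\}}\varrho\,|\nabla w|^2+a_0\int_{\{w>n\}}\varrho\,w\longrightarrow0 .
\]
\end{Proposition}

\begin{proof}
There are a compact set $K\subset\Omega$ and $n_0$ such that $w\le n_0$ outside $K$; in case (P), take $K=\Omega$. Cover $K$ by finitely many small balls whose doubles are contained in $\Omega$. By \eqref{sigma} and Proposition \ref{cost}, Theorem \ref{sob} applies in each of them with
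\[
M_k=1+\varrho_k,\qquad\beta=1+|b|,\qquad C_1=1+a_0,\qquad\e_k=\|\sigma_k\| .
\]
Gluing the resulting functions with a partition of unity, we get a nonnegative $\varphi\in W^{1,p}(\Omega)$, with compact support in $\Omega$, such that
\begin{equation}\label{phi}
\varphi^p\le C(1+\varrho)\ \text{ in }\Omega,\qquad\varrho\le C\varphi^p\ \text{ in }K .
\end{equation}

Apply R1 to $w$ with $\phi=T_i(\varphi)^p$ and $S=S_n(1-S_l)$, where $l>2n$. We may let $l\to\infty$, thanks to R2 and to the fact that $|\nabla w|\in L^q(\Omega)$ and $|\nabla\phi|\in L^p(\Omega)$. The second inequality in \eqref{ell} gives
\begin{multline*}
\frac\lambda n\int_{\{n<w<2n\}}\phi|\nabla w|^2+\int_\Omega S_n(w)\phi\,\big(a_0w+c|\nabla w|^q\big)\\
\le C\int_\Omega S_n(w)\phi|b|^p+p\Lambda\int_\Omega S_n(w)\phi^{1/q}|\nabla w|\,|\nabla\varphi| .
\end{multline*}
We use Young's inequality with exponents $(q,p)$ in the last term and absorb the part containing $|\nabla w|^q$. Letting $i\to\infty$,
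\[
\frac1n\int_{\{n<w<2n\}}\varphi^p|\nabla w|^2+a_0\int_{\{w>2n\}}\varphi^pw\le C\int_{\{w>n\}}\big(\varphi^p|b|^p+|\nabla\varphi|^p\big).
\]
The integrand on the right belongs to $L^1(\Omega)$, by \eqref{phi} and Proposition \ref{cost}. So the right hand side tends to $0$. Since $\{w>n\}\subset K$ for $n\ge n_0$, the result follows from \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Apply R1 to $w$ with $\phi=\varrho_k$ and $S(t)=\min\{t^+/\tau,1\}P_n'(t)$, where $0<\tau<n$. Note that $S'\ge-\frac1n\chi_{(n,2n)}$. Use the first inequality in \eqref{ell} and let $\tau\to0$. Writing $z=P_n(w^+)\in X$ and recalling \eqref{Pn} and $\varrho_k\le\varrho$, we obtain
\[
a(\varrho_k,z)+\int_\Omega\varrho_k\,b\cdot\nabla z\le\frac\Lambda n\int_{\{n<w<2n\}}\varrho\,|\nabla w|^2+a_0\int_{\{w>n\}}\varrho\,w .
\]
By \eqref{sigma}, the left hand side is at least $\int_\Omega P_n(w^+)-2n\|\sigma_k\|$. Let first $k\to\infty$, using Proposition \ref{cost}. Then let $n\to\infty$, using Proposition \ref{flux}. We conclude that $\int_\Omega w^+\le0$.
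\end{proof}

\subsection{Uniqueness, existence and stability}

\begin{proof}[Proof of Theorem \ref{uniq}]
If $\mu\ge0$, then $\psi=0$ is a bounded strict subsolution. Let $v$ be a solution bounded from below and let $u$ be any solution. Since $H\ge0$, we have $u\le\cG\mu^+$.

In case (D), the function $\cG\mu^+$ is bounded outside a compact subset of $\Omega$. Indeed, $\cG$ maps $L^m(\Omega)$ into $L^\infty(\Omega)$ for $m>\frac N2$, and by K1 the potential of a compactly supported measure is bounded away from its support.

Hence Theorem \ref{comp} applies and gives $u\le v$. If $u$ is also bounded from below, we exchange the roles of $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{source}]
Change the sign of all functions, replace $H(x,\xi)$ by $H(x,-\xi)$, and apply Theorem \ref{comp} twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{well}]
The compactness argument is classical (compare \cite{BG}). Let $0\le f_j\to f$ in $L^1(\Omega)$, and let $u_j\ge0$ solve $Lu_j+H_j(x,\nabla u_j)=f_j$. Here either $H_j=H$ for all $j$, or $H_j=\min\{H,j\}$ for all $j$.

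Since $u_j\le\cG f_j$, the measure of $\{u_j>n\}$ tends to $0$ as $n\to\infty$, uniformly in $j$. Testing with $T_n(u_j)$ and $S_n(u_j)$ gives
\[
\lambda\int_\Omega|\nabla T_n(u_j)|^2\le n\|f_j\|_{L^1(\Omega)},\qquad\int_{\{u_j>2n\}}H_j(x,\nabla u_j)\le\int_{\{u_j>n\}}f_j .
\]
As $q<2$, the sequence $H_j(x,\nabla u_j)$ is equi--integrable. By the compactness of $\cG$, a subsequence converges to some $u\ge0$ in $W^{1,1}(\Omega)$, with a.e. convergence of the gradients. By Vitali's theorem, $H_j(x,\nabla u_j)\to H(x,\nabla u)$ in $L^1(\Omega)$. So $u$ is a solution with datum $f$.

To prove existence, take $H_j=\min\{H,j\}$ and $f_j=T_j(f)$. Schauder's theorem gives a bounded solution $u_j\in X$. It is nonnegative by the weak maximum principle, because $H_j(x,\xi)\le C_j|\xi|$. Uniqueness is Theorem \ref{uniq}.

To prove stability, take $H_j=H$. By \eqref{H}, the sequence $|\nabla u_j|^q$ is equi--integrable, so the subsequence converges in $W^{1,q}(\Omega)$. By uniqueness, the whole sequence converges to $u$.
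\end{proof}

\section{Remarks on the hypotheses}

\begin{Example}\label{ex}
The following example is well known. Let $\frac N{N-1}<q<2$, that is, $2<p<N$. In the unit ball, the function
\[
v(x)=-\frac{(N-p)^{p-1}}{p-2}\big(|x|^{2-p}-1\big)
\]
belongs to $\cP$ and solves $-\Delta v+|\nabla v|^q=0$. So does $u=0$, and $u>v$. Hence the lower bound cannot be dropped in Theorem \ref{uniq}. Taking $\psi=v$ shows that Theorem \ref{comp} is false with $\e=0$.
\end{Example}

\begin{Remark}\label{bdry}
In case (D), the assumption on $u-v$ near $\partial\Omega$ is used only in Proposition \ref{flux}, where it allows us to apply Theorem \ref{sob} in interior balls. We do not know whether it can be removed. In particular, Theorem \ref{uniq} does not contain the results of \cite{BP}, which allow data in $L^{N(q-1)/q}$ up to the boundary. We have also not treated gradient terms depending on $u$, such as the term $g(u)|\nabla u|^q$ of \cite{LMS} with $g$ nonconstant.
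\end{Remark}

\end{document}
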